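\documentclass{article}

\title{Rigidity of the twist for fractional Calabi-Yau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\se}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{theorem}{Theorem}[section]
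\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\maketitle

\begin{abstract}
A $d$-representation finite algebra is fractionally Calabi-Yau exactly when the graded Nakayama automorphism of its preprojective algebra has finite order, and Herschend and Iyama asked whether this always happens. We prove that it does in positive characteristic whenever the algebra lifts to characteristic zero together with its centre. This covers all $2$-representation finite algebras with acyclic quiver, and all algebras of a given dimension once the characteristic is large. In characteristic zero we show that the obstruction is a semisimple outer automorphism with algebraic eigenvalues. Hence it vanishes for algebras without nontrivial gradings, and the fractional Calabi-Yau property survives deformation. The results hold for all twisted fractionally Calabi-Yau algebras of finite global dimension.
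\end{abstract}

\tableofcontents

\setlength{\parindent}{0pt}
\setlength{\parskip}{1em plus 0.5ex minus 0.2ex}

\section{Introduction}

For many algebras of finite global dimension, a power of the Serre functor is a shift composed with an algebra automorphism. This paper is about that automorphism, which we call the twist. We would like to know that it has finite order, so that it disappears on passing to a higher power.

Our main point is that the twist cannot vary in a family. We prove this by comparing the Hochschild homology of a bimodule with that of its $p$th tensor power in characteristic $p$. The statements concern only finite-dimensional algebras, but the proofs use a little homotopy theory.

\subsection*{Twisted Calabi-Yau algebras}

Let $\Lambda$ be a basic connected $d$-representation finite algebra, so $\Lambda$ has global dimension at most $d$ and has a $d$-cluster tilting module. Herschend and Iyama showed that its Serre functor satisfies
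\[ \se^\ell\cong\sigma\circ[m] \]
for some $\ell\geq1$, $m\in\Z$, and $\sigma\in\Aut(\Lambda)$ \cite[Theorem 1.1]{hi}. They asked whether $\sigma$ can always be removed, i.e., whether $\Lambda$ is fractionally Calabi-Yau \cite[Remark 1.6]{hi}.

Grant proved that $\Lambda$ is fractionally Calabi-Yau if and only if the graded Nakayama automorphism of its higher preprojective algebra has finite order, understood up to inner automorphisms \cite[Theorem B]{grant}. This settles the question whenever that automorphism can be computed, as for higher type $A$ algebras and for algebras coming from Postnikov diagrams.

Chan, Darp\"o, Iyama, and Marczinzik showed that the same question, for arbitrary twisted fractionally Calabi-Yau algebras of finite global dimension, is equivalent to the periodicity conjecture for trivial extension algebras. They noted that the answer is positive when the outer automorphism group is finite \cite{cdim}. More recently, Chan, Iyama, and Marczinzik realised every such algebra as a stable higher Auslander algebra of a $d$-representation finite algebra \cite{cim}.

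The periodicity conjecture itself is false. Enomoto has constructed a one-parameter family of $36$-dimensional twisted periodic algebras, in every characteristic, whose general member is not periodic although one member is \cite{eno}. So the twist of a self-injective algebra can move. We will see that finite global dimension prevents this.

\subsection*{Jump loci and the Frobenius map}

Our strategy comes from geometry. One way to show that a numerically trivial canonical bundle is torsion is to recognise it as a point where the cohomology of line bundles jumps; see, for example, \cite{ckp}. Pink and Roessler studied such jump loci by reducing modulo $p$ and comparing a line bundle with its $p$th power \cite{pr}.

We replace line bundles by bimodules. The corresponding comparison for Hochschild homology was found by Lipshitz and Treumann for $p=2$ \cite{lt}, building on work of Kaledin, and we use the general form due to Lawson \cite{lawson}. We combine it with a version of Mathew's argument for degeneration in large characteristic \cite{mathew}.

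One difficulty has no counterpart for abelian varieties. The twist may have a unipotent part, and the $p$th power map destroys it. We deal with this by using the periodicity of the Serre functor to build a single circle action which controls all the primes at once. Here we use the idea of a trace theory, due to Kaledin \cite{kal} and developed in \cite{kmn}.

\subsection*{Description of main results}

Our first result gives general conditions under which both sides of Grant's equivalence hold (see Theorem \ref{thm:lift} and Corollaries \ref{cor:charp} and \ref{cor:drf}).

\begin{thma}
For each $n\geq1$ there is a number $p_0(n)$ with the following property. Let $\Lambda$ be a basic connected $d$-representation finite algebra over a perfect field of characteristic $p>0$. Suppose that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $d\leq2$ and the centre of $\Lambda$ is reduced (for example, the quiver of $\Lambda$ has no oriented cycles);
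\item $p>p_0(\dim\Lambda)$;
\item $\Lambda$ has a lift to characteristic zero whose centre has the same dimension.
\end{enumerate}
Then $\Lambda$ is fractionally Calabi-Yau, and the graded Nakayama automorphism of its preprojective algebra has finite order.
\end{thma}

Over an algebraic extension of $\F_p$ every automorphism has finite order, so the content of Theorem A lies in fields with transcendental elements. These are the fields of positive characteristic over which Enomoto's counterexample exists. We deduce Theorem A from the following result (see Theorem \ref{thm:zero} and Corollaries \ref{cor:nograding} and \ref{cor:deform}).

\begin{thmb}
Let $\Lambda$ be a twisted fractionally Calabi-Yau algebra of finite global dimension over an algebraically closed field of characteristic zero. Then its twist is a semisimple element of $\Out(\Lambda)$, and its eigenvalues in every rational representation of $\Out(\Lambda)$ are algebraic numbers. Consequently:
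\begin{enumerate}[label=(\alph*)]
\item if every $\Z$-grading of $\Lambda$ is inner then $\Lambda$ is fractionally Calabi-Yau;
\item if $\Lambda$ is fractionally Calabi-Yau of dimension $m/\ell$ then so is the generic fibre of every deformation of $\Lambda$.
\end{enumerate}
\end{thmb}

We do not settle the question of Herschend and Iyama completely. In characteristic zero it remains to show that the algebraic numbers in Theorem B are roots of unity. In positive characteristic we say nothing about algebras which fail condition (c) of Theorem A, and our number $p_0(n)$ is not explicit.

\subsection*{Summary of contents}

In Section \ref{s:twists} we explain how Hochschild cohomology detects inner automorphisms, and we modify the inverse Serre bimodule so that it has finite order up to shift. Section \ref{s:cyclic} studies cyclic tensor powers: we state the comparison in characteristic $p$ and construct the circle action. In Section \ref{s:zero} we treat first the unipotent and then the semisimple part of the twist in characteristic zero. Section \ref{s:p} passes to positive characteristic by lifting. Finally, in Section \ref{s:apps}, we apply the results to higher preprojective algebras, deformations, and trivial extensions.

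\section{Twists}\label{s:twists}

\emph{Convention:} complexes are graded homologically. Tensor products of bimodules are taken over the algebra and are derived, and $M^n$ denotes the $n$th tensor power of $M$. The dimension of a graded vector space is its total dimension.

\subsection{Bimodules}

Let $R$ be a commutative ring. We call an $R$-algebra $A$ \emph{smooth} if it is free of finite rank over $R$ and has finite projective dimension over $A^e=A\otimes_RA^\op$. Truncating the bar resolution then gives a finite resolution $B\to A$ by finitely generated projective bimodules, on which $\Aut(A)$ acts. Over a perfect field, a finite-dimensional algebra is smooth if and only if it has finite global dimension, and this dimension equals its projective dimension over $A^e$ \cite{happel}.

Put $\se=\Hom_R(A,R)$ and $\se^-=\Hom_{A^e}(B,A^e)$. For a smooth algebra over a field these bimodules are mutually inverse, compatibly with $\Aut(A)$, and
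\begin{equation}\label{eq:vdb}
\HH(A,\se^-\otimes N)\cong\RHom_{A^e}(A,N).
\end{equation}
Here $\HH(A,-)$ denotes the Hochschild chain complex. We write $\HH_*$ and $\HH^*$ for Hochschild homology and cohomology.

Given $g\in\Aut(A)$ and a bimodule $N$, let $N_g$ be $N$ with right action $x\cdot a=xg(a)$. Then $N_g=N\otimes A_g$ and $A_g\otimes A_{g'}\cong A_{gg'}$. If $g$ belongs to a group for which $N$ is equivariant, the action of $g$ on $N$ gives an isomorphism $A_g\otimes N\cong N\otimes A_g$.

\begin{definition}
A smooth algebra $A$ is \emph{twisted fractionally Calabi-Yau} if
\begin{equation}\label{eq:tfcy}
\se^\ell\cong A_\sigma[m]
\end{equation}
in the derived category of bimodules, for some $\ell\geq1$, $m\in\Z$, and $\sigma\in\Aut(A)$. We call the class of $\sigma$ in $\Out(A)$ the \emph{twist}. If we can take $\sigma=1$ then $A$ is \emph{fractionally Calabi-Yau of dimension $m/\ell$}.
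\end{definition}

For basic algebras this agrees with the definition by functors \cite[Proposition 4.3]{hi}. We may multiply $\ell$ and $m$ by a positive integer, which raises $\sigma$ to that power; we call this \emph{passing to a power}. So $A$ is fractionally Calabi-Yau if and only if its twist has finite order. By the Noether-Deuring theorem, this can be checked after a field extension.

\subsection{Inner automorphisms}

The following lemma says that the identity is an isolated jump point, modulo inner automorphisms. We write $Z(A)$ for the centre.

\begin{lemma}\label{lem:inner}
Let $A$ be a smooth algebra over an algebraically closed field. Let $G$ be a linear algebraic group acting on $A$, and let $Y\subseteq G$ be an irreducible closed subvariety containing $1$. Suppose that one of the following holds for all $g\in Y$:
\begin{enumerate}[label=(\alph*)]
\item $\dim\Hom_{A^e}(A,A_g)\geq\dim Z(A)$;
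\item $\dim\HH^*(A,A_g)\geq\dim\HH^*(A,A)$.
\end{enumerate}
Then every element of $Y$ acts by an inner automorphism.
\end{lemma}
\begin{proof}
Each function $g\mapsto\dim\HH^i(A,A_g)$ is upper semicontinuous, and only finitely many are nonzero. So in both cases the dimension of
\[ \Hom_{A^e}(A,A_g)=\{c\in A\mid ac=cg(a)\text{ for all }a\in A\} \]
is constant on a neighbourhood of $1$ in $Y$. These spaces are the kernels of a matrix of constant rank, so they form a vector bundle there. Choose a local section $c$ with $c(1)=1$. Then $c(g)$ is a unit for $g$ in a dense open subset of $Y$, and such $g$ are inner. The inner automorphisms form a closed subgroup of $\Aut(A)$, so we are done.
\end{proof}

\subsection{A bimodule of finite order}\label{ss:root}

Let $k$ be algebraically closed of characteristic zero and let $A$ be a twisted fractionally Calabi-Yau $k$-algebra. We absorb a root of the twist into $\se^-$.

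\begin{proposition}\label{prop:root}
After passing to a power, $m$ is even and there exist:
\begin{itemize}
\item a group $G=T\times U$ acting on $A$, where $T$ is a torus and $U$ is either $\Ga$ or trivial;
\item an element $\rho\in G$ generating a Zariski dense subgroup, such that $\rho^\ell$ acts as $\sigma$;
\item a bounded complex $P$ of $G$-equivariant finitely generated projective bimodules, quasi-isomorphic to $\se^-\otimes A_\rho$ as a complex of bimodules;
\item an isomorphism $z:A\to P^\ell[m]$ in the equivariant derived category, with $z\otimes P=P\otimes z$.
\end{itemize}
If $\sigma$ is semisimple then we can take $U$ to be trivial.
\end{proposition}
\begin{proof}
Pass to a power so that $m$ is even and the closure $G$ of $\langle\sigma\rangle$ in $\Aut(A)$ is connected. Then $G=T\times U$ as claimed. The left and right actions of $Z(A)$ on $\se$ agree, so the same is true for $\se^\ell$. Therefore $\sigma$, and hence $G$, acts trivially on $Z(A)$.

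The group $G$ is divisible, so we can choose $\rho_0\in G$ with $\rho_0^\ell=\sigma$. As $G$ is commutative, $M=\se^-\otimes A_{\rho_0}$ is equivariant. By \eqref{eq:tfcy}, $M^\ell[m]$ is the bimodule $A$ with some equivariant structure. Every such structure has the form $g*a=g(a)c(g)$ for a homomorphism $c:G\to Z(A)^\times$; denote this equivariant bimodule by $A(c)$. The bimodules $A(c)$ commute with $\se$ and with $A_{\rho_0}$, and hence with $M$.

Now let $G$ act on everything through the map $g\mapsto g^\ell$. This replaces $c$ by $c^\ell$. Let $P$ be the complex $M\otimes A(c^{-1})$, which has projective terms. Then there is an equivariant isomorphism $z:A\to P^\ell[m]$. Choose $\rho\in G$ with $\rho^\ell=\rho_0$. It acts on $A$ as $\rho_0$ did before, and it generates a dense subgroup.

As $P$ is invertible, $z\otimes P=\gamma\,(P\otimes z)$ for some $\gamma\in Z(A)^\times$. The two actions of $Z(A)$ on $P$ agree in the derived category, so $z\otimes P^\ell=\gamma^\ell(P^\ell\otimes z)$. Precomposing with $z$ gives $z\otimes z=\gamma^\ell(z\otimes z)$, so $\gamma^\ell=1$. Thus $z^{\otimes\ell}$ commutes with $P$, and we finish by passing to the $\ell$th power.
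\end{proof}

For $g\in G$ define
\[ h(g)=\dim\HH_*(A,P_g). \]
This function is upper semicontinuous, and $h(g)=\dim\HH^*(A,A_{\rho g})$ by \eqref{eq:vdb}. So Lemma \ref{lem:inner} gives:

\begin{corollary}\label{cor:jump}
Let $Y\subseteq G$ be irreducible and closed, with $\rho^{-1}\in Y$. If $h(g)\geq h(\rho^{-1})$ for all $g\in Y$ then $\rho Y$ acts by inner automorphisms.
\end{corollary}

\subsection{Rings of definition}\label{ss:spread}

Proposition \ref{prop:root} involves finitely many modules, maps, and homotopies. So it all descends to a finitely generated subring $R\subset k$ over which $A$ is smooth, with $G$ the product of a split torus and $U$ over $R$. We keep the same letters for the objects over $R$ and for their base changes. We are free to enlarge $R$ by adjoining finitely many elements of $k$, and in particular to localise it.

To be precise about $z$, let $\D$ be the bounded derived category of the exact category of $G$-equivariant bimodules which are finitely generated and projective over $R$. Let $\PP$ be the category of bounded complexes of equivariant bimodules which are finitely generated and projective over $A^e$. The functor $B\otimes_A-\otimes_AB$ shows that $\D$ is also the localisation of $\PP$ at the quasi-isomorphisms. It is monoidal with unit $A$, and we require that $z$ be an isomorphism in $\D$ satisfying $z\otimes P=P\otimes z$. As $P$ is invertible in $\D$, we have
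\begin{equation}\label{eq:negative}
\Hom_\D(P^i,P^i[-n])\cong\Hom_\D(A,A[-n])=0\qquad\text{for }n>0.
\end{equation}

\section{Cyclic tensor powers}\label{s:cyclic}

For a complex of bimodules $Q$ write $Q^\natural=Q/[A,Q]$. If $Q$ is a bounded complex of projective bimodules then $Q^\natural$ computes $\HH(A,Q)$. The cyclic group $C_n$ acts on $(Q^n)^\natural$ by rotating the factors, with the usual signs.

\subsection{The Tate rank}

Let $\kappa$ be a perfect field of characteristic $p$. If $X$ is a complex of $\kappa C_p$-modules with finite-dimensional homology, its \emph{Tate rank} is
\[ r(X)=\dim_\kappa\hat H^0(C_p,X). \]
The Tate spectral sequence shows that $r(X)\leq\dim H_*(X)$. The Tate rank does not change if we shift $X$ or twist the action by an automorphism of $C_p$.

We use the following result \cite[Theorem 1.3 and Section 14]{lawson}, in which $\THH$ is topological Hochschild homology and $(-)^{tC_p}$ is the Tate construction.

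\begin{theorem}[Lawson]\label{thm:lawson}
Let $A$ be a smooth $\kappa$-algebra and let $Q$ be a bounded complex of finitely generated projective bimodules. There is an equivalence of $\kappa^{tC_p}$-modules
\[ \kappa^{tC_p}\otimes_{\THH(\kappa)}\THH(A,Q)\simeq\big((Q^p)^\natural\big)^{tC_p}. \]
\end{theorem}

Lawson writes the right-hand side using the bar construction. For projective $Q$ this maps to $(Q^p)^\natural$ by an equivariant quasi-isomorphism.

Let $W$ be the ring of Witt vectors of $\kappa$. The next proof follows the method of \cite{mathew}.

\begin{proposition}\label{prop:smith}
Let $\tilde A$ be a smooth $W$-algebra and let $\tilde Q$ be a complex of finitely generated projective bimodules, concentrated in degrees $a,\ldots,b$ with $b-a<2p$. Let $A$ and $Q$ be their reductions modulo $p$. Then
\[ \dim\HH_*(A,Q)=r\big((Q^p)^\natural\big)\leq\dim\HH_*(A,Q^p). \]
\end{proposition}
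\begin{proof}
By B\"okstedt's calculation, $\pi_i\THH(\Z)$ is finite of order prime to $p$ for $0<i<2p-1$ \cite{bok}. Since
\[ (\THH(W)/p)\otimes_{\THH(\Z)}\Z\simeq\HH(\kappa/\F_p)\simeq\kappa, \]
it follows that $\THH(W)/p$ has $\pi_0=\kappa$ and has no homotopy in degrees $0<i<2p-1$. The map $\THH(W)\to\THH(\kappa)$ extends to a $\THH(W)$-linear map on $\THH(W)/p$. So we have maps
\[ \THH(W)/p\to\THH(\kappa)\to\kappa \]
whose composite has $(2p-1)$-connective fibre.

Tensor these over $\THH(W)$ with the $a$-connective module $N=\THH(\tilde A,\tilde Q)$. We get
\[ N/p\to\THH(A,Q)\to\HH(A,Q), \]
and the composite is surjective on $\pi_i$ for $i\leq a+2p-1$. This range contains all the homology of $\HH(A,Q)$, so a basis of $\HH_*(A,Q)$ lifts to $\pi_*\THH(A,Q)$.

The lifts define a map from a free $\THH(\kappa)$-module to $\THH(A,Q)$ which becomes an equivalence after applying $-\otimes_{\THH(\kappa)}\kappa$. Both modules are bounded below, so this map is an equivalence. By Theorem \ref{thm:lawson}, $((Q^p)^\natural)^{tC_p}$ is therefore free over $\kappa^{tC_p}$ on $\dim\HH_*(A,Q)$ generators. Every homotopy group of $\kappa^{tC_p}$ is one-dimensional, so the result follows.
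\end{proof}

\subsection{Twisted traces}\label{ss:traces}

We return to the setting of Section \ref{ss:spread}. For $y\in G(R)$ and $Q_1,\ldots,Q_n\in\PP$, define
\[ \natural_y(Q_1,\ldots,Q_n)=\big((Q_1\otimes\cdots\otimes Q_n)_y\big)^\natural. \]
This is a bounded complex of $G$-modules which are finitely generated and projective over $R$. It is unchanged if we merge two neighbours $Q_j,Q_{j+1}$ into $Q_j\otimes Q_{j+1}$, and it preserves quasi-isomorphisms in each variable. We also have $G$-equivariant rotation isomorphisms
\begin{align*}
t:\natural_y(Q_1,\ldots,Q_n)&\to\natural_y(Q_n,Q_1,\ldots,Q_{n-1})\\
q_1\otimes\cdots\otimes q_n&\mapsto\pm\,y^{-1}(q_n)\otimes q_1\otimes\cdots\otimes q_{n-1}.
\end{align*}
Merges and rotations satisfy the relations for the faces and cyclic operators of a cyclic object, except that $t^n$ is the action of $y^{-1}$ rather than the identity.

\begin{lemma}\label{lem:untwist}
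For $g\in G(R)$ there is an isomorphism $((P_g)^n)^\natural\cong\natural_{g^n}(P,\ldots,P)$ under which the generator of $C_n$ acts as $g\circ t$.
\end{lemma}
\begin{proof}
Send $q_1\otimes\cdots\otimes q_n$ to $q_1\otimes g(q_2)\otimes\cdots\otimes g^{n-1}(q_n)$. Applying $t$ to this image gives $\pm g^{-1}(q_n)\otimes q_1\otimes\cdots\otimes g^{n-2}(q_{n-1})$. Applying $g$ then gives the image of $\pm q_n\otimes q_1\otimes\cdots\otimes q_{n-1}$.
\end{proof}

\subsection{A circle action}

Let $\Perf(BU_R)$ be the $\infty$-category of perfect complexes of $R$-modules with an action of the group scheme $U$. A functor $C:BS^1\to\Perf(BU_R)$ is a perfect complex with commuting actions of $U$ and of the circle. Given a map $R\to\F_p$, an element $u\in U(\F_p)$, and a homomorphism $\iota:C_p\to S^1$, we write $C(u,\iota)$ for the complex $C\otimes_R\F_p$ with $C_p$ acting through $(u,\iota)$.

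The point of the next result is that $C$ does not depend on $p$.

\begin{proposition}\label{prop:circle}
Let $y\in T(R)$ generate a Zariski dense subgroup of $T$ over $k$. After localising $R$, there is a functor $C:BS^1\to\Perf(BU_R)$ with underlying complex $(P_y)^\natural$ and with the following property. For each prime $p\equiv1\pmod\ell$ there is an injection $\iota:C_p\to S^1$ such that, for all maps $R\to\F_p$ and all $u\in U(\F_p)$, the $C_p$-complexes
\[ \big((P_{yu})^p\big)^\natural\quad\text{and}\quad C(u,\iota) \]
over $\F_p$ are equivalent up to shift.
\end{proposition}
\begin{proof}
\emph{Step 1: a category of models for the powers of $P$.}
Let $\W$ be the following category.
\begin{itemize}
\item The objects are triples $(Q,i,\phi)$, where $Q\in\PP$, $i\geq1$, and $\phi:Q\to P^i$ is an isomorphism in $\D$.
\item There are morphisms $(Q,i,\phi)\to(Q',i',\phi')$ only if $i'=i+j\ell$ for some $j\in\Z$. They are the quasi-isomorphisms $Q\to Q'[jm]$ which correspond, under $\phi$ and $\phi'$, to the isomorphism $P^i\to P^{i'}[jm]$ given by the $j$th power of $z$.
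\end{itemize}
As $m$ is even and $z\otimes P=P\otimes z$, the tensor product makes $\W$ a monoidal category without unit. The index $i$ gives a monoidal functor to the discrete group $\Z/\ell$.

We claim that each fibre of this functor has contractible nerve. By shifting, the fibre is equivalent to the full subcategory on the objects with one fixed value of $i$. Let $w\PP$ be the subcategory of quasi-isomorphisms in $\PP$. With degreewise surjections as fibrations, $\PP$ is a category of fibrant objects. So the nerve of $w\PP$ is the maximal $\infty$-groupoid of the derived $\infty$-category \cite[Section 7.6]{cis}. Its fundamental group at $P^i$ is therefore $\Aut_\D(P^i)$, and its higher homotopy groups vanish by \eqref{eq:negative}. Our subcategory is the universal cover of this component, which proves the claim.

\emph{Step 2: necklaces.}
The assignment $n\mapsto\W^n$, with merges and rotations, is a cyclic category without degeneracies. Let $\LL$ be the part of its Grothendieck construction on the tuples whose indices sum to $1$ modulo $\ell$. So its morphisms are generated by merges, rotations, and tuples of morphisms of $\W$. Let $\LL_\infty$ be the paracyclic version, in which we do not impose $t^n=1$.

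By Step 1 and Thomason's theorem on homotopy colimits \cite{thom}, replacing $\W$ by $\Z/\ell$ does not change the homotopy types of $|\LL|$ and $|\LL_\infty|$.

For $\Z/\ell$ we can restore the degeneracies without changing these homotopy types, because the inclusions of indexing categories are cofinal. Indeed, a cyclic or paracyclic map to $[n]$ amounts to a list of $n+1$ finite linearly ordered fibres, not all empty. The category of such lists and injections is contractible: adding a new greatest element to the first fibre gives a natural zigzag from the identity to a constant functor.

The cyclic bar construction of $\Z/\ell$ is the free loop space of $B(\Z/\ell)$, with its circle action \cite[Chapter 7]{loday}. So $|\LL_\infty|\simeq B(\Z/\ell)$ is the component of the generator, and $|\LL|$ is its homotopy quotient by the circle. We get a fibre sequence
\[ B(\Z/\ell)\to|\LL|\to BS^1. \]
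Its boundary map $\Z\to\Z/\ell$ sends $1$ to a generator. Therefore $|\LL|$ is a $K(\Z,2)$, and we fix an equivalence $|\LL|\simeq BS^1$.

\emph{Step 3: the functor.}
By Section \ref{ss:traces}, we have a functor $H$ from $\LL_\infty$ to complexes of $G$-modules. It sends a tuple with entries $(Q_j,i_j,\phi_j)$ to
\[ \natural_y(Q_1,\ldots,Q_n)\big[m(i_1+\cdots+i_n-1)/\ell\big]. \]
It sends every morphism to a quasi-isomorphism. Since $\pi_1|\LL_\infty|=\Z/\ell$, the $\ell$th power of any automorphism in $\LL_\infty$ acts trivially on homology. Applying this to the rotation of the one-term tuple $(P,1,\mathrm{id})$, we see that $y^\ell$ acts trivially on the homology of $(P_y)^\natural$.

Decompose this complex into its finitely many $T$-weight spaces. As $y$ generates a dense subgroup, the parts of nonzero weight are acyclic over $k$. After localising they are acyclic over $R$. As $\LL_\infty$ is connected, the same holds for every value of $H$.

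On the part $H_0$ of weight zero we have $t^n=1$. So $H_0$ descends to $\LL$ and gives a functor
\[ C:BS^1\simeq|\LL|\to\Perf(BU_R) \]
with underlying complex $(P_y)^\natural$.

\emph{Step 4: restriction to $C_p$.}
If $p\equiv1\pmod\ell$ then the $p$-tuple with all entries $(P,1,\mathrm{id})$ belongs to $\LL$, and its rotations give a map $BC_p\to|\LL|$. This is induced by a homomorphism $\iota:C_p\to S^1$. Its composite with the second map of the fibre sequence is induced by the standard inclusion of $C_p$ in the circle, so $\iota$ is injective.

Over $\F_p$ we have $(yu)^p=y$. So Lemma \ref{lem:untwist} identifies $((P_{yu})^p)^\natural$ with $\natural_y(P,\ldots,P)$, with the generator of $C_p$ acting as $yu\circ t$. The parts of nonzero weight are acyclic, and on the part of weight zero the generator acts as $u\circ t$. Up to shift, this is $C(u,\iota)$.
\end{proof}

\section{Characteristic zero}\label{s:zero}

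\begin{theorem}\label{thm:zero}
Let $A$ be a twisted fractionally Calabi-Yau algebra over an algebraically closed field $k$ of characteristic zero. Then its twist is semisimple, and its eigenvalues in every rational representation of $\Out(A)$ are algebraic over $\Q$.
\end{theorem}

Neither conclusion is affected by passing to a power, because unipotent groups are torsion-free in characteristic zero. So we may use the data of Proposition \ref{prop:root}.

\subsection{The unipotent part}

\begin{proposition}\label{prop:unipotent}
The group $U$ acts on $A$ by inner automorphisms. In particular, the twist is semisimple.
\end{proposition}
\begin{proof}
Suppose $U=\Ga$. Write $\rho^{-1}=yu_0$ with $y\in T$ and $u_0\in U$. Then $y$ generates a dense subgroup of $T$, and $u_0\neq1$. We claim that
\begin{equation}\label{eq:double}
h(yu^2)=h(yu)\qquad\text{for all }u\in U(k).
\end{equation}
Given this, $h$ takes the value $h(\rho^{-1})$ on the infinite set $\{yu_0^{2^j}\mid j\geq0\}$. By semicontinuity $h\geq h(\rho^{-1})$ on all of $yU$, and Corollary \ref{cor:jump} finishes the proof.

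Fix $u$, and enlarge $R$ so that $y$ and $u$ are defined over it and it contains $1/2\ell$ and a primitive $\ell$th root of unity. Take $C$ as in Proposition \ref{prop:circle}. Localise so that $(P_{yu'})^\natural$ has free homology for each $u'\in\{1,u,u^2\}$.

By Cassels' embedding theorem \cite{cassels}, any localisation of $R$ at a nonzero element maps to $\Z_p$ for infinitely many primes $p$. These primes are odd and congruent to $1$ modulo $\ell$. For large such $p$, Propositions \ref{prop:smith} and \ref{prop:circle} give
\begin{equation}\label{eq:rank}
h(yu')=r\big(C(u',\iota)\big)\qquad\text{for }u'\in\{1,u,u^2\}.
\end{equation}

We first show that the circle action on $C$ is trivial if we forget $U$. Let $V=H_*(C)$, which is free of rank $h(y)$. By homotopy transfer, the circle action is described by operators $B_j$ on $V$ of degree $2j-1$, for $j\geq1$, and
\[ C^{tS^1}=\Big(V[v^{\pm1}],\ \sum_jv^jB_j\Big),\qquad |v|=-2. \]
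Suppose some $B_j$ has a nonzero matrix entry, and invert that entry. Then the homology of $(C\otimes\F_p)^{tS^1}$ has rank less than $\rank V$ over $\F_p[v^{\pm1}]$. This rank equals $r(C(1,\iota))$, because $X^{tC_p}\simeq X^{tS^1}/p$ for any complex $X$ with a circle action \cite[Lemma IV.4.12]{ns}. This contradicts \eqref{eq:rank}. So all the $B_j$ vanish.

Next let $\psi:S^1\to S^1$ be the squaring map. We show that $\psi^*C\simeq C$, now including the action of $U$. Over the fraction field $K$ of $R$, an action of $\Ga$ on a perfect complex is the same as an endomorphism which is nilpotent on homology. So $C_K$ is determined up to equivalence by the trivial $S^1$-object $V_K$ together with the homotopy class of an $S^1$-equivariant endomorphism $\xi$. We can write
\[ \xi=\sum_{j\geq0}\xi_jv^j,\qquad\xi_j:V_n\to V_{n+2j}. \]
Pulling back by $\psi$ replaces $v$ by $2v$. This has the same effect as conjugating by the automorphism which multiplies $V_n$ by $2^{\lfloor n/2\rfloor}$. So $\psi^*C_K\simeq C_K$.

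Mapping complexes between our objects are obtained from perfect $R$-complexes by taking the cohomology of $U$ and of $BS^1$. Both operations commute with flat base change on bounded complexes. So, after localising, we have $\psi^*C\simeq C$ over $R$.

Now choose $R\to\Z_p$ with $p$ large. Squaring is an automorphism of $C_p$, so \eqref{eq:rank} gives
\[ h(yu^2)=r\big(C(u^2,\iota)\big)=r\big(C(u^2,\iota^2)\big)=r\big(C(u,\iota)\big)=h(yu). \]
This proves \eqref{eq:double}.
\end{proof}

\subsection{The semisimple part}

By Proposition \ref{prop:unipotent} we may replace $\sigma$ by its semisimple part in \eqref{eq:tfcy}. Applying Proposition \ref{prop:root} again, we may assume that $G=T$. The eigenvalues of the twist in a rational representation of $\Out(A)$ then have the form $\chi(\rho)^\ell$, where $\chi$ is a character of $T$ which is trivial on the elements acting by inner automorphisms. So the following result completes the proof of Theorem \ref{thm:zero}.

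\begin{proposition}
For each such character $\chi$, the number $x=\chi(\rho^{-1})$ is algebraic over $\Q$.
\end{proposition}
\begin{proof}
Let $J\subseteq T_R$ be the closed set of points $g$, over any residue field, at which the homology of $(P_g)^\natural$ has dimension at least $h(\rho^{-1})$. It contains the section $\rho^{-1}$.

By Corollary \ref{cor:jump}, $\chi$ takes the constant value $x$ on each irreducible component of $J_k$ through $\rho^{-1}$. Choose a function $f\in k[T]$ which vanishes on the other components and satisfies $f(\rho^{-1})=1$. Then $f\cdot(\chi-x)$ vanishes on $J_k$. Enlarge $R$ so that $f$ is defined over it. By Chevalley's theorem, after localising $R$ this function vanishes on all of $J$.

Suppose that $x$ is transcendental. Localise again so that $R$ is smooth over $\Z[x]$. Choose a large prime $p\equiv1\pmod\ell$ which is not invertible in $R$, and let $\kappa$ be an algebraic closure of the residue field at a minimal prime over $p$. By flatness, the image of $x$ in $\kappa$ is transcendental over $\F_p$. By smoothness, $R\to\kappa$ lifts to the Witt vectors $W$ of $\kappa$.

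Every $g\in T(\kappa)$ lifts to $T(W)$, so Proposition \ref{prop:smith} applies to $P_g$. As $p\equiv1\pmod\ell$, the complex $(P_g)^p$ is quasi-isomorphic to a shift of $P_{g^p}$. So over $\kappa$ we have
\[ \dim\HH_*(A,P_g)\leq\dim\HH_*(A,P_{g^p}). \]
Thus the map $F:g\mapsto g^p$ sends $J(\kappa)$ into itself. This map is a homeomorphism of the noetherian space $T(\kappa)$, so it maps $J(\kappa)$ onto itself and permutes its irreducible components.

Let $Y$ be a component containing $\rho^{-1}$. Then $f$ is not identically zero on $Y$, so $\chi=x$ on $Y$. For some $j\geq1$ we have $F^j(Y)=Y$, and so $x^{p^j}=x$ in $\kappa$. This is a contradiction.
\end{proof}

\section{Positive characteristic}\label{s:p}

\subsection{Lifting the twist}

In this subsection $\OO$ is a complete discrete valuation ring with algebraically closed residue field $\kappa$ and with fraction field $K$ of characteristic zero. Let $\tilde A$ be an $\OO$-algebra which is free of finite rank, and let $A=\tilde A\otimes_\OO\kappa$.

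\begin{lemma}\label{lem:open}
Suppose that $A$ is smooth and satisfies \eqref{eq:tfcy}. Then $\tilde A$ is smooth and satisfies \eqref{eq:tfcy}, with the same $\ell$ and $m$, for an automorphism $\tilde\sigma$ lifting $\sigma$.
\end{lemma}
\begin{proof}
A sufficiently high syzygy in the bar resolution of $\tilde A$ is free over $\OO$ and has projective reduction, so it is projective. Thus $\tilde A$ is smooth.

Over $\OO$, the complex $\se^\ell[-m]$ is perfect and its derived reduction is $A_\sigma$. So it is a bimodule $N$ in degree zero which is free over $\OO$. Lift $1\in A_\sigma$ to $e\in N$. By Nakayama's lemma, $e$ is a basis of $N$ as a left module. The equation $ea=\tilde\sigma(a)e$ defines an endomorphism $\tilde\sigma$ of $\tilde A$. It lifts $\sigma$, so it is an automorphism.
\end{proof}

\begin{definition}
Let $\Lambda$ be a finite-dimensional algebra over a field $k$ of characteristic $p>0$. A \emph{central lift} of $\Lambda$ is an algebra $\tilde A$ as above such that $\kappa$ contains $k$, $A\cong\Lambda\otimes_k\kappa$, and $\dim_KZ(\tilde A_K)=\dim_kZ(\Lambda)$.
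\end{definition}

This is the meaning of condition (c) in Theorem A.

\begin{theorem}\label{thm:lift}
A twisted fractionally Calabi-Yau algebra which has a central lift is fractionally Calabi-Yau.
\end{theorem}
\begin{proof}
It is enough to treat $A$. Unipotent automorphisms of $A$ have finite order. So, after passing to a power, $\sigma$ is semisimple and the group $\Gamma\subset\kappa^\times$ generated by its eigenvalues is torsion-free. We will show that $\sigma$ is inner.

Take $\tilde\sigma$ as in Lemma \ref{lem:open}. After a finite extension of $\OO$, its eigenvalues lie in $\OO^\times$. Let $\Delta$ be the group they generate, so that reduction gives a surjection $\Delta\to\Gamma$. The generalised eigenspaces of $\tilde\sigma$ grade $\tilde A_K$ by $\Delta$. Collecting the eigenvalues with the same reduction splits the characteristic polynomial into comaximal factors. So the resulting $\Gamma$-grading is defined over $\OO$.

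We therefore have an action of the torus $T'=\Hom(\Gamma,\Gm)$ on $\tilde A$, and $\sigma\in T'(\kappa)$. Over $\overline K$, this torus is a subgroup of $H=\Hom(\Delta,\Gm)$, the Zariski closure of the group generated by the semisimple part of $\tilde\sigma$.

Let $\delta\in\Delta$ be a character of $H$ which is trivial on the inner automorphisms in $H$. Then $\delta$ is a character of the image of $H$ in $\Out(\tilde A_{\overline K})$, so it occurs as an eigenvalue of the twist in some rational representation of this group. By Theorem \ref{thm:zero}, $\delta$ is algebraic over $\Q$. Its reduction is then algebraic over $\F_p$, so it is a root of unity. As $\Gamma$ is torsion-free, $\delta$ is trivial on $T'$. It follows that $T'$ acts on $\tilde A_{\overline K}$ by inner automorphisms.

Lift any $g\in T'(\kappa)$ to $\tilde g\in T'(\OO)$. By semicontinuity,
\[ \dim_\kappa\Hom_{A^e}(A,A_g)\geq\dim_K\Hom_{\tilde A_K^e}\big(\tilde A_K,(\tilde A_K)_{\tilde g}\big)=\dim_KZ(\tilde A_K)=\dim_\kappa Z(A). \]
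So by Lemma \ref{lem:inner}(a), $T'$ acts on $A$ by inner automorphisms. In particular $\sigma$ is inner.
\end{proof}

\subsection{Existence of lifts}

\begin{proposition}\label{prop:exist}
For each $n\geq1$ there is a number $p_0(n)$ such that a finite-dimensional algebra $\Lambda$ over a perfect field $k$ of characteristic $p>0$ has a central lift in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $\HH^3(\Lambda,\Lambda)=0$ and $Z(\Lambda)$ is reduced;
\item $p>p_0(\dim\Lambda)$.
\end{enumerate}
\end{proposition}
\begin{proof}
As $k$ is perfect we may assume that it is algebraically closed. Let $W$ be its ring of Witt vectors.

(a) The obstruction to lifting the multiplication from $W/p^j$ to $W/p^{j+1}$ lies in $\HH^3(\Lambda,\Lambda)$. So $\Lambda$ lifts to a $W$-algebra $\tilde A$. The centre of $\Lambda$ is spanned by orthogonal idempotents. These lift to orthogonal idempotents $e$ of $\tilde A$, which are central because $e\tilde A(1-e)$ and $(1-e)\tilde Ae$ vanish by Nakayama's lemma. So the centre of the generic fibre has dimension at least $\dim Z(\Lambda)$. The other inequality holds by semicontinuity.

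(b) The structure constants of unital associative algebras of rank $n$ form an affine scheme of finite type over $\Z$, on which the dimension of the centre is a constructible function. By generic smoothness and noetherian induction, we can partition this scheme into finitely many locally closed subschemes on which that dimension is constant, each of which is either smooth over $\Z$ or lies over a single prime. Let $p_0(n)$ be an upper bound for these primes. If $p>p_0(n)$ then $\Lambda$ defines a $k$-point of one of the smooth pieces. This lifts to a $W$-point of the same piece, which is a central lift.
\end{proof}

If $\Lambda$ has global dimension at most $2$ then $\HH^3(\Lambda,\Lambda)=0$. So Theorem \ref{thm:lift} and Proposition \ref{prop:exist} give:

\begin{corollary}\label{cor:charp}
Let $\Lambda$ be a twisted fractionally Calabi-Yau algebra over a perfect field of characteristic $p>0$. Suppose either that $\Lambda$ has global dimension at most $2$ and reduced centre, or that $p>p_0(\dim\Lambda)$. Then $\Lambda$ is fractionally Calabi-Yau.
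\end{corollary}

\section{Applications}\label{s:apps}

\subsection{Gradings and deformations}

In this subsection $k$ is algebraically closed of characteristic zero. A $\Z$-grading of $\Lambda$ is the same as an action of $\Gm$, and we call it \emph{inner} if $\Gm$ acts by inner automorphisms.

\begin{corollary}\label{cor:nograding}
If $\Lambda$ is twisted fractionally Calabi-Yau and every $\Z$-grading of $\Lambda$ is inner, then $\Lambda$ is fractionally Calabi-Yau.
\end{corollary}
\begin{proof}
Take $G=T\times U$ as in Proposition \ref{prop:root}. The torus $T$ is generated by its one-parameter subgroups, so it acts by inner automorphisms. So does $U$, by Proposition \ref{prop:unipotent}. Hence a power of $\sigma$ is inner.
\end{proof}

This extends the criterion of \cite{cdim} from finite outer automorphism groups to those with unipotent identity component.

\begin{corollary}\label{cor:deform}
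Let $\tilde A$ be a $k[[s]]$-algebra which is free of finite rank. If $\tilde A/s\tilde A$ has finite global dimension and is fractionally Calabi-Yau of dimension $m/\ell$, then the same is true of $\tilde A[s^{-1}]$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:open}, $\tilde A$ is smooth and satisfies \eqref{eq:tfcy} with $\tilde\sigma\equiv1\pmod s$. So the eigenvalues of $\tilde\sigma$ are units with residue $1$ in a finite extension of $k[[s]]$. The eigenvalues of the twist of the generic fibre, in any rational representation of its outer automorphism group, lie in the group they generate. By Theorem \ref{thm:zero} they are algebraic over $\Q$, so they lie in $k$ and are equal to $1$. The twist is also semisimple, so it is trivial.
\end{proof}

Together with Theorem \ref{thm:zero}, these two corollaries prove Theorem B.

\subsection{Higher representation finite algebras}

\begin{corollary}\label{cor:drf}
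Let $\Lambda$ be a basic connected $d$-representation finite algebra over a perfect field. Suppose that the characteristic is positive and one of the conditions of Theorem A holds, or that $\Lambda$ satisfies the grading hypothesis of Corollary \ref{cor:nograding} over an algebraically closed field of characteristic zero. Then $\Lambda$ is fractionally Calabi-Yau, and the graded Nakayama automorphism of its preprojective algebra has finite order.
\end{corollary}
\begin{proof}
By \cite[Theorem 1.1]{hi}, $\Lambda$ is twisted fractionally Calabi-Yau. So the first statement follows from Theorem \ref{thm:lift} and Corollaries \ref{cor:charp} and \ref{cor:nograding}. The second then follows from \cite[Theorem B]{grant}.
\end{proof}

A cut of a self-injective quiver with potential gives a $2$-representation finite algebra whose preprojective algebra is the Jacobi algebra \cite{hi-qp}. So over an algebraically closed field of positive characteristic, every connected algebra obtained in this way from a cut with acyclic complement is fractionally Calabi-Yau. No description of the Nakayama automorphism is needed.

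\subsection{Trivial extensions}

Over a perfect field, the trivial extension algebra $\Lambda\oplus\Lambda^*$ is twisted periodic if and only if $\Lambda$ has finite global dimension and is twisted fractionally Calabi-Yau. It is periodic if and only if $\Lambda$ has finite global dimension and is fractionally Calabi-Yau \cite[Theorems 1.3 and 1.4]{cdim}. So Corollary \ref{cor:charp} gives:

\begin{corollary}
Let $\Lambda$ be a basic finite-dimensional algebra over a perfect field of characteristic $p>p_0(\dim\Lambda)$. If its trivial extension algebra is twisted periodic then it is periodic.
\end{corollary}

Enomoto's algebras have dimension $36$ in every characteristic \cite{eno}, so this does not extend to all self-injective algebras.

By Theorem \ref{thm:zero}, the question of Herschend and Iyama in characteristic zero is now equivalent to the following one, which we leave open.

\begin{question}
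Are the eigenvalues of the twist, in a faithful representation of the outer automorphism group, always roots of unity?
\end{question}

\end{document}
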